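# Continuous-variable quantum key distribution network with optimal loss scaling based on entangled frequency combs and subspace compression

Claude

*Autonomous unpublished manuscript*

## Abstract

An untrusted central node can connect many users by distributing the entangled teeth of an optical frequency comb. The existing continuous-variable scheme of this kind gives no key once each arm loses 3 dB. This paper removes that limit with a classical step, in which a user announces a random subspace containing a block of heterodyne data. We show that this step is exactly a photon-number-preserving quantum instrument, and we prove composable security against general attacks. With the source and routing unchanged, two users with arm transmittances $\eta_A,\eta_B$ obtain asymptotically at least $\eta_A\eta_B/230$ secret bits per use at every loss, or $\eta_A\eta_B/1200$ with excess noise 0.02. If the node can store its idlers until the announcements arrive, the rate becomes linear in the transmittance, and is at least $\min(\eta_A,\eta_B)/100$ for ideal storage. This exceeds the repeaterless bound, although every quantum state and operation in the network is Gaussian. Both scalings are optimal in their settings.

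## 1. Introduction

Quantum key distribution (QKD) provides secret keys over channels controlled by an eavesdropper, Eve [1]. Its continuous-variable form (CVQKD) uses the coherent receivers of ordinary optical communication. For many users, an attractive layout is a star whose untrusted central node distributes entanglement to every pair. Such fully connected networks have been demonstrated with photon counting [2].

Zhong et al. [3] proposed a CV network of this kind. It uses the signal and idler combs of a type-II optical parametric oscillator (OPO) and the entanglement-in-the-middle protocol [4]. Their asymptotic analysis finds key only at short distance and with very low component loss. Better components cannot cure this. If a user's arm has transmittance at most $1/2$, Eve can keep an equivalent mode, so one-way messages to that user give no key. Both arms of a recent field distribution of CV entanglement lie in this regime [5].

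Photon subtraction [6] and noiseless amplifiers [7] extend the range, but they are heralded non-Gaussian operations. Post-selection can emulate an amplifier [8], with an acceptance probability that falls exponentially in the gain. Two-way discussion is known to extract key from sufficiently entangled Gaussian states [9], and upper bounds for Gaussian key distillation are given in [10]. In the classical satellite model, two-way discussion gives a rate quadratic in the channel quality [11].

A second benchmark is the repeaterless capacity $-\log_2(1-\eta_A\eta_B)$ [12]. CV schemes that exceed it use single-photon detection at the relay [13,14], and no-go theorems exclude Gaussian repeaters in several settings [15,16].

This paper introduces *subspace compression*, which acts on measured data like a noiseless amplifier of gain $L$ at a rate cost of only $1/L$. Applied by both users, it gives the network of [3] a rate of order $\eta_A\eta_B$ at all distances. Combined with storage at the node, it gives a rate of order $\min(\eta_A,\eta_B)$. To our knowledge, no earlier scheme exceeds the repeaterless capacity with Gaussian optics alone.

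Several ingredients have precedents. Announcing a data-dependent rotation comes from multidimensional reconciliation [17]. Unitary symmetry and smoothing of heterodyne records are used in [18,19]. Our second network combines the single-node memory architecture of [20] with the CV Bell relay of [21].

Section 2 describes the two networks, and Section 3 proves their security. Section 4 derives the rates and discusses their optimality. Section 5 concludes.

## 2. CVQKD network based on subspace compression

### 2.1 Entangled comb and link model

We write $\sigma=(n_A,n_B,m)$ for the zero-mean two-mode Gaussian state with $\langle a^\dagger a\rangle=n_A$, $\langle b^\dagger b\rangle=n_B$, $\langle ab\rangle=m>0$ and $\langle a^2\rangle=\langle b^2\rangle=\langle a^\dagger b\rangle=0$. Define

$$
T=\frac{m^2}{n_A(1+n_A)},\quad t_B=n_B-\frac{m^2}{1+n_A},\qquad
\tilde T=\frac{m^2}{n_B(1+n_B)},\quad t_A=n_A-\frac{m^2}{1+n_B}. \tag{1}
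$$

If Alice's heterodyne outcome is $\alpha$, Bob's mode is a thermal state of $t_B$ photons displaced by $m\alpha^*/(1+n_A)$. The same holds with the users exchanged.

Let $\Lambda$ be the ratio of the parametric gain to the total decay rate of the OPO, and $\eta_e$ its escape efficiency. The sideband variance and covariance in [3] simplify to $V_0=1+2\eta_en$ and $|C_0|=2\eta_e\sqrt{n(n+1)}$, where $n=4\Lambda^2/(1-\Lambda^2)^2$. Each comb pair is therefore a two-mode squeezed vacuum of $n$ photons per mode followed by loss. Calibrated electronic noise is also equivalent to loss [22].

We collect the cavity, component, fiber and detector losses of each arm in $\eta_A,\eta_B\in(0,1)$, and we concede all of them to Eve. With excess noise $\varepsilon$, in shot-noise units referred to the ideal source, the link state is

$$
n_A=\eta_A\bar n,\quad n_B=\eta_B\bar n,\quad m^2=\eta_A\eta_B\,n(n+1),\qquad \bar n=n+\varepsilon/2. \tag{2}
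$$

One *use* sends one mode to each of the two users, who both perform heterodyne detection. They can emulate further loss or noise by scaling their outcomes and adding Gaussian noise.

### 2.2 Subspace compression

A user collects $M$ outcomes in a vector $\alpha\in\mathbb C^M$ and keeps a *record* $(u,R)$. Initially $R=|\alpha|^2$ and $u=\alpha/|\alpha|$, where $u$ is kept only up to a global phase. Two operations reduce the dimension of a record from $d$ to $k$.

* **Compression.** The user draws a uniform unit vector $v\in\mathbb C^k$, and then a uniform isometry $V:\mathbb C^k\to\mathbb C^d$ subject to $Vv=u$. The user announces $V$. The new record is $(v,\,R-(d-k))$.
* **Projection.** For a public $k\times d$ matrix $W$ with orthonormal rows, the new record is $(Wu/|Wu|,\,R|Wu|^2)$.

Let $x=\sqrt{R_A}\,u_A$ and $y=\sqrt{R_B}\,u_B$, and write $x\cdot y=\sum_ix_iy_i$. Two records of dimension $d$ have *type* $(n_A,n_B,m)$ if

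$$
|x|^2\simeq d(1+n_A),\qquad |y|^2\simeq d(1+n_B),\qquad |x\cdot y|\simeq dm .
$$

Here $\simeq$ means equality up to $o(M)$, with probability tending to one. By the law of large numbers, honest raw records have type (2).

Suppose that Alice compresses from $d=Lk$ to $k$, and Bob projects with $V^{\mathsf T}$. Alice's new squared norm is $\simeq k(1+N)$, where $N=Ln_A$. Split Bob's vector as $y=(u_A\cdot y)u_A^*+y_\perp$.

The first term has squared norm $\simeq dm^2/(1+n_A)=kTN$. It is retained in full, because $V^{\mathsf T}u_A^*=v^*$. The second term has squared norm $\simeq d(1+t_B)$. It is projected onto a uniformly random $(k-1)$-dimensional subspace of a $(d-1)$-dimensional space. Its image is orthogonal to $v^*$ and has squared norm $\simeq k(1+t_B)$. The new type is thus

$$
\Big(N,\ t_B+TN,\ \sqrt{TN(1+N)}\Big),\qquad N=Ln_A . \tag{3}
$$

The parameters $T$ and $t_B$ are unchanged, while $n_A$ is multiplied by $L$. Likewise, compression by Bob preserves $\tilde T$ and $t_A$ and multiplies $n_B$.

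### 2.3 Multi-user fully connected networks

**Network I** has the source and routing of [3], with one comb pair for each pair of users. Alice compresses and Bob projects. Then Bob compresses and Alice projects. The node takes no part in this processing.

**Network II** needs only $U$ comb pairs for $U$ users. Each user receives one signal tooth, and the node stores the matching idlers. Let $\mu$ be the total efficiency of the idler path, including cavity escape, storage, linear optics and detection. The two users equalize their transmittances to $\eta=\min(\eta_A,\eta_B)$ and proceed as follows.

1. Both compress from $M=Lk$ to $k$, announcing $V_A$ and $V_B$.
2. The node extracts the modes $c_A'=V_A^{\mathsf T}c_A$ and $c_B'=V_B^{\mathsf T}c_B$ from the stored idlers. This takes passive linear optics, including a frequency shift between teeth.
3. The node performs the Bell measurement of $c_A'-c_B'^\dagger$, adds complex Gaussian noise of a chosen variance $z\ge0$, and announces the result $\gamma\in\mathbb C^k$.
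4. For a public isometry $W$ onto $\gamma^\perp$, Alice projects with $W^{\mathsf T}$ and Bob with $W^\dagger$.

Different blocks can be assigned to different partners, so the network is fully connected.

To find the resulting type, apply (1) to a user's mode and its stored idler:

$$
T=\frac{\mu n(n+1)}{\bar n(1+\eta\bar n)},\qquad t=\mu n-T\eta\bar n .
$$

Put $N=L\eta\bar n$. Given the users' data, the extracted modes are displaced thermal states. To leading order, and for suitable phases of the independent uniform vectors $v_A,v_B$,

$$
\gamma=\sqrt{kTN}\,(v_A^*-v_B)+\text{Gaussian noise of variance }1+2t+z\text{ per component}.
$$

Hence $|\gamma|^2\simeq k(2TN+1+2t+z)$, $x\cdot y\simeq0$, and $|x\cdot\gamma|\simeq|\gamma^\dagger y|\simeq k\sqrt{TN(1+N)}$.

Step 4 subtracts $|x\cdot\gamma|^2/|\gamma|^2$ from $|x|^2$, subtracts $|\gamma^\dagger y|^2/|\gamma|^2$ from $|y|^2$, and subtracts $(x\cdot\gamma)(\gamma^\dagger y)/|\gamma|^2$ from $x\cdot y$. The final type is

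$$
(N-m',\,N-m',\,m'),\qquad m'=\frac{N(1+N)}{2(N+w)},\qquad w=\frac{1+2t+z}{2T}. \tag{4}
$$

## 3. Security analysis

We consider one pair of users. Eve controls the node, the fibers and all other users, and she may respond to each announcement with any quantum operation. We trust the two heterodyne receivers, including their local oscillators, and the authentication of messages. Entropies in this section are in nats.

Let $g(x)=(x+1)\ln(x+1)-x\ln x$. The thermal photon numbers of the normal modes of $\sigma$ are

$$
\nu_{1,2}=\tfrac12\Big[\sqrt{(1+n_A+n_B)^2-4m^2}-1\pm(n_A-n_B)\Big].
$$

They satisfy $\nu_1(1+\nu_2)=(1+n_B)t_A$ and $\nu_2(1+\nu_1)=(1+n_A)t_B$, so both are positive when $t_A,t_B>0$. With $\rho=m/\sqrt{(1+n_A)(1+n_B)}$, define

$$
K(\sigma)=I-\chi,\qquad I=-\ln(1-\rho^2)=\ln\frac{1+n_A}{1+t_A},\qquad \chi=g(\nu_1)+g(\nu_2)-g(t_A). \tag{5}
$$

For the state $\sigma$, $I$ is the mutual information of the heterodyne outcomes, and $\chi$ is the Holevo information of a purifying system about Bob's outcome.

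**Key extraction.** Fix a target $\sigma$ and a small $\delta>0$, and let $k$ be the final dimension. Measure the distance between rays by $\min_\phi|u-e^{i\phi}u'|$. Partition the rays of $\mathbb C^k$ into finitely many sets of diameter at most $\delta$. Cut each set into cells of uniform measure $1/J$ and at most one smaller remainder.

1. Each user aborts unless $|R_j/k-1-n_j|\le\delta$, for $j=A,B$.
2. Bob's raw key is the label of the cell containing $u_B$.
3. Alice lists all cells containing a ray $u$ with $\big||u_A\cdot u|-\rho\big|\le\delta$. These cells lie in the cap $|u_A\cdot u|\ge\rho-2\delta$, which has measure $\omega=[1-(\rho-2\delta)^2]^{k-1}$. We take $J$ so large that the list has at most $2J\omega$ entries.
4. Bob sends a two-universal hash of his label, of length $\ln(2J\omega)+\delta k$ rounded up to whole bits. Alice selects a matching list entry, and aborts if there is none.
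5. Both apply two-universal privacy amplification.

**Theorem 1.** *Fix a finite sequence of compressions and projections whose dimensions are asymptotically fixed fractions of $M$, ending at $k\simeq YM$. Let $\sigma$ have $t_A,t_B>0$. The procedure outputs $k[K(\sigma)-O(\delta)]$ nats, with correctness and secrecy errors exponentially small in $k$ under every attack. If the honest final records have type $\sigma$, the honest abort probability tends to zero. The rate $YK(\sigma)$ is therefore achievable.*

In the proof, $b,C>0$ and the implied constants depend only on $\sigma$ and the dimension ratios.

### 3.1 Equivalent quantum instrument

**Lemma 1.** *Consider heterodyne detection of $d$ modes followed by compression, with outputs $V$, the ray $v$, and the original squared norm. The same measurement is obtained by*

* *applying a photon-number-preserving instrument with outcome $V$ and $k$ output modes;*
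* *heterodyning these modes, with outcome $\zeta$;*
* *reporting $V$, the ray of $\zeta$, and $|\zeta|^2+G$, where $G$ is an independent $\mathrm{Gamma}(d-k)$ variable.*

*Proof.* Let $D_{d,l}=\binom{l+d-1}{l}$ be the dimension of the $l$-photon space, and let $f_a(R)=R^{a-1}e^{-R}/\Gamma(a)$. Averaging the coherent-state measurement over the global phase gives the measurement of ray and squared norm,

$$
\sum_l f_{l+d}(R)\,D_{d,l}\,|u^{\otimes l}\rangle\langle u^{\otimes l}|\;du\,dR , \tag{6}
$$

where $du$ is the uniform probability measure. For uniform $u$, compression produces a Haar isometry $V$ and an independent uniform $v$ with $u=Vv$. The measurement of $(V,v,R)$ is therefore

$$
\sum_l f_{l+d}(R)\,D_{d,l}\,|(Vv)^{\otimes l}\rangle\langle (Vv)^{\otimes l}|\;dV\,dv\,dR . \tag{7}
$$

Define

$$
\mathcal K_V=\bigoplus_l\sqrt{D_{d,l}/D_{k,l}}\;(V^\dagger)^{\otimes l}.
$$

By Schur's lemma, $\int(VV^\dagger)^{\otimes l}dV=D_{k,l}/D_{d,l}$ on the $l$-photon space. Thus $\int\mathcal K_V^\dagger\mathcal K_V\,dV=\mathbb 1$, and $\mathcal K_V$ defines an instrument. Following it by the $k$-mode version of (6) gives (7) with $f_{l+k}$ in place of $f_{l+d}$. Adding $G$ restores $f_{l+d}$, since $f_{l+k}*f_{d-k}=f_{l+d}$. ∎

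We now replace the protocol by an exactly equivalent one, in which the users keep quantum modes until the end. The claim is that, after each step, a user's record can be written as

$$
u=\text{ray of }\zeta,\qquad R=F(|\zeta|^2,Z),\qquad |F(r,Z)-r|\le\Delta(Z)\ \text{ for all } r. \tag{8}
$$

Here $\zeta$ is the heterodyne outcome of the user's current modes, and $Z$ is a private classical register. Initially (8) holds with $\Delta=0$.

A projection is a passive interferometer followed by heterodyne detection of the discarded modes. Their squared norm $r_\perp$ is added to $Z$. The new function is $F(r+r_\perp,Z)\,r/(r+r_\perp)$, so $\Delta$ does not increase.

For a compression, we apply Lemma 1 and add $G$ to $Z$. The new function is $F(r+G,Z)-(d-k)$, so $\Delta$ increases by $|G-(d-k)|$.

In both cases the remaining heterodyne measurement commutes with the operations of Eve and of the other user, so it can be postponed. This proves (8) by induction, including when Eve answers the announcements.

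The variables $G$ are independent of the attack and have mean $d-k$. A Chernoff bound shows that both users have $\Delta\le\delta k$, except with probability $O(e^{-b\delta^2k})$. We give Eve both registers $Z$ and condition on their values and on the transcript. What remains is an arbitrary state of $k+k$ modes, whose purification we also give to Eve.

### 3.2 Bound on Eve's information

**Lemma 2.** *Let $|\psi\rangle$ be a pure state of $k$ modes $A$, $k$ modes $B$ and a system $E$ with marginal $\psi_E$. Let $\Omega$ be any measurable set of heterodyne outcomes $(\alpha,\beta)$ on which $|\alpha|^2/k$, $|\beta|^2/k$ and $\alpha\cdot\beta/k$ are within $\delta$ of $1+n_A$, $1+n_B$ and $m$. Let $\tau_i$ be Eve's unnormalized state for the event that $(\alpha,\beta)\in\Omega$ and the ray of $\beta$ lies in cell $i$. Then there are operators $\tau_i'\ge0$ with*

$$
\sum_i\|\tau_i-\tau_i'\|_1\le6e^{-b\delta^2k/2},\qquad \tau_i'\le J^{-1}e^{k[\chi+O(\delta)]}\,\psi_E . \tag{9}
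$$

*Proof.* The normal modes of $\sigma$ are $d_1=ca-sb^\dagger$ and $d_2=cb-sa^\dagger$, with $c^2-s^2=1$. Let $\hat N_1,\hat N_2$ be their commuting number operators, summed over the $k$ copies. Let $\hat N_3(\beta)$ be the total number operator of the displaced modes $a-m\beta^*/(1+n_B)$. Put

$$
w_1=c\alpha-s\beta^*,\qquad w_2=c\beta-s\alpha^*,\qquad w_3=\alpha-\frac{m\beta^*}{1+n_B}.
$$

Expanding the squares shows that, on $\Omega$,

$$
|w_j|^2\le k(\nu_j+c^2+C\delta)\quad(j=1,2),\qquad |w_3|^2\ge k(1+t_A-C\delta). \tag{10}
$$

Define the spectral projectors

$$
P_j=\mathbf 1\big[\hat N_j\le k(\nu_j+(C+1)\delta)\big],\qquad Q_\beta=\mathbf 1\big[\hat N_3(\beta)\ge k(t_A-(C+1)\delta)\big],
$$

and let $P=P_1P_2$.

We first show that these projectors change the state very little on $\Omega$. Comparing characteristic functions shows that $w_j$ is a heterodyne outcome of $d_j$ plus independent Gaussian noise of variance $s^2$. Writing $\Pi$ for the heterodyne measurement, a Gaussian integration gives, for $\theta>0$,

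$$
\int e^{-\theta|w_j|^2}d\Pi=(1+\theta c^2)^{-k}\Big(\frac{1+\theta s^2}{1+\theta c^2}\Big)^{\hat N_j}.
$$

By (10), $\Pi(\Omega)$ is at most $e^{\theta k(\nu_j+c^2+C\delta)}$ times this operator. On the range of $\mathbb 1-P_j$, that product is at most $e^{-k[\theta\delta-O(\theta^2)]}$. Taking $\theta$ to be a small multiple of $\delta$ gives

$$
(\mathbb 1-P_j)\,\Pi(\Omega)\,(\mathbb 1-P_j)\le e^{-b\delta^2k}.
$$

For fixed $\beta$, Eq. (6) shows that the measurement of $|w_3|^2$ is diagonal in $\hat N_3(\beta)$, with law $\mathrm{Gamma}(\hat N_3+k)$. On the range of $\mathbb 1-Q_\beta$, the last inequality in (10) therefore has probability at most $e^{-b\delta^2k}$.

Now consider the vectors in $E$

$$
\psi(\alpha,\beta)=\pi^{-k}\langle\alpha,\beta|\psi\rangle,\qquad \psi'(\alpha,\beta)=\pi^{-k}\langle\alpha|Q_\beta\langle\beta|P|\psi\rangle .
$$

Both have $L^2$ norm at most one. Insert $P_1$, $P_2$ and $Q_\beta$ one at a time. The three estimates above bound the $L^2(\Omega)$ distance between $\psi$ and $\psi'$ by $3e^{-b\delta^2k/2}$. Define $\tau_i'$ as $\tau_i$ with $\psi'$ in place of $\psi$. The Cauchy–Schwarz inequality then gives the first part of (9).

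For the second part, the eigenvalues of thermal states give

$$
P\le e^{k[g(\nu_1)+g(\nu_2)+O(\delta)]}\sigma^{\otimes k},\qquad
\pi^{-k}Q_\beta\langle\beta|\sigma^{\otimes k}|\beta\rangle Q_\beta\le p(\beta)\,e^{-k[g(t_A)-O(\delta)]},
$$

where $p(\beta)$ is the isotropic Gaussian density of Bob's outcome under $\sigma^{\otimes k}$. The positive operator $X_\beta=\pi^{-k}P(Q_\beta\otimes|\beta\rangle\langle\beta|)P$ has the same norm as $\pi^{-k}Q_\beta\langle\beta|P|\beta\rangle Q_\beta$. Therefore

$$
\int d\alpha\;\psi'(\alpha,\beta)\psi'(\alpha,\beta)^\dagger
=\mathrm{Tr}_{AB}\big[X_\beta|\psi\rangle\langle\psi|\big]
\le\|X_\beta\|\,\psi_E\le e^{k[\chi+O(\delta)]}\,p(\beta)\,\psi_E .
$$

By isotropy, the cone over any cell has $p$-measure at most $1/J$. Integrating over that cone completes the proof. ∎

### 3.3 Secret key length

A wrong list entry matches Bob's hash with probability at most $e^{-\delta k}$. Outside this event, the users accept exactly when both norm tests pass and Bob's cell is listed, and their labels then agree. This proves correctness. For honest records of type $\sigma$, the acceptance conditions hold with probability tending to one.

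Suppose that the acceptance conditions hold and $\Delta\le\delta k$. By (8), the quantities $|\zeta_A|^2/k$, $|\zeta_B|^2/k$ and $|\zeta_A\cdot\zeta_B|/k$ are within $O(\delta)$ of their targets. Divide this event according to the phase of $\zeta_A\cdot\zeta_B$, using $\lceil2\pi/\delta\rceil$ arcs. For each arc, Lemma 2 applies with tolerance $O(\delta)$ after a phase rotation of Alice's modes.

Summing over the arcs, the accepted state is exponentially close to one satisfying $\tau_i'\le e^{-h}\psi_E$, where $h=\ln J-k[\chi+O(\delta)]$. Disclosing the reconciliation hash lowers $h$ by its length, to

$$
h'=-\ln\omega-k[\chi+O(\delta)]=k[I-\chi-O(\delta)].
$$

By the leftover hash lemma [23], hashing such a state to $\ell$ nats gives an output within trace distance $O(e^{-(h'-\ell)/2})$ of a uniform key independent of Eve. Choosing $\ell=h'-\delta k$ and averaging over the conditioned variables proves Theorem 1. ∎

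Each block serves one pair of users, and all other blocks were assigned to Eve. The pairwise keys therefore compose, and their security errors add.

## 4. Analytical results and discussion

### 4.1 Key rate with the original source and routing

**Theorem 2.** *For all $\eta_A,\eta_B\in(0,1)$, Network I achieves, in bits per use,*

$$
\mathcal R\ge\frac{\eta_A\eta_B}{230}\quad(\varepsilon=0),\qquad
\mathcal R\ge\frac{\eta_A\eta_B}{1200}\quad(\varepsilon\le0.02). \tag{11}
$$

*In each case, one pump setting serves all links.*

*Proof.* For $p,q>0$ and $0<r<1$, let $\sigma_*$ be the state with $t_A=p$, $n_B=q$ and $\tilde T=\tilde T_*:=p(1+p)/(p+r)$. We first bound the rate of any link with $t_A,t_B>0$ and

$$
\frac{n_An_B}{m^2}\le r,\qquad n_A\le p,\qquad T\le\frac{q}{p+r+pq}. \tag{12}
$$

Put $\xi=t_B/T$. By (1), $\xi=(1+n_A)n_An_B/m^2-n_A\le r$.

Alice compresses to $N=p(1+t_B)/(1-pT)$, which is at least $n_A$. Substituting in (3) and (1) gives the new parameters

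$$
n_B'=\frac{T(p+\xi)}{1-pT}\le q,\qquad t_A'=p(1+t_B-T)\le p,\qquad \tilde T'=\frac{p(1+t_A')}{p+\xi}.
$$

Bob then compresses from $n_B'$ to $q$, which preserves $t_A'$ and $\tilde T'$. Call the final type $\sigma'$. Its $t_A$ and $t_B$ are positive, because compression preserves their signs. The fraction of dimensions retained is

$$
Y=\frac{n_A}{N}\,\frac{n_B'}{q}=\frac{n_AT(1+\xi/p)}{q(1+t_B)}\ge\frac{m^2}{qD},\qquad D=(1+n_A)(1+n_B)-m^2. \tag{13}
$$

Next consider the map on mode $A$ with gain $\lambda=\tilde T_*/\tilde T'$ that adds $p-\lambda t_A'$ photons of noise. It takes $\sigma'$ to $\sigma_*$. It is a physical phase-insensitive channel if the added noise is at least $\max(0,\lambda-1)$. This holds because $\xi\le r$ gives $\lambda(1+t_A')\le1+p$, and then $t_A'\le p$ gives $\lambda t_A'\le p$.

Such a channel only post-processes Alice's heterodyne outcome, so it cannot increase $I$. It enlarges the purifying system, so it cannot decrease $\chi$. Thus $K(\sigma')\ge K(\sigma_*)$. When $K(\sigma_*)>0$, Theorem 1 gives

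$$
\mathcal R\ge\frac{m^2K(\sigma_*)}{qD\ln2}. \tag{14}
$$

We apply this to the link (2), with the following parameters and values of (5).

| | $\varepsilon=0$ | $\varepsilon=0.02$ |
|---|---|---|
| $n$ | $1/59$ | $0.021$ |
| $(p,q,r)$ | $(1/3,\ 0.55,\ 1/60)$ | $(0.6,\ 1.075,\ 0.045)$ |
| $(n_A,n_B,m^2)$ of $\sigma_*$ | $(1.03175,\ 0.55,\ 1.08254)$ | $(2.2,\ 1.075,\ 3.32)$ |
| $\nu_1,\ \nu_2$ | $0.50495,\ 0.02320$ | $1.18004,\ 0.05504$ |
| $I$ | $0.42121$ | $0.69315$ |
| $g(\nu_1),\ g(\nu_2)$ | $0.96019,\ 0.11080$ | $1.50365,\ 0.21614$ |
| $g(p)$ | $0.74978$ | $1.05850$ |
| $K(\sigma_*)$ | $>0.0999$ | $>0.0318$ |

For (2), $n_An_B/m^2=\bar n^2/[n(n+1)]\le r$ and $n_A\le p$ in both columns. Also $T\le n(n+1)/\bar n$, which is below $1.02$ and $0.70$ respectively. The corresponding limits in (12) exceed $1.03$ and $0.83$.

In the first column, $D=1+(\eta_A+\eta_B-\eta_A\eta_B)n\le1+n$, so (14) gives $0.00444\,\eta_A\eta_B$. In the second, $D\le1+2\bar n=1.062$, so (14) gives $0.00086\,\eta_A\eta_B$. Noise below $0.02$ can be raised to that value in the raw data. ∎

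For example, with 10 dB of pure loss on each arm, the rate exceeds $4\times10^{-5}$ bits per use. Every one-way protocol gives zero on this link.

### 4.2 Key rate with storage at the central node

**Theorem 3.** *Let $\eta=\min(\eta_A,\eta_B)$, and suppose that*

$$
w_0:=\frac{(1+2\mu n)\,\bar n}{2\mu n(n+1)}\le\frac{155}{288}.
$$

*Then Network II achieves $\mathcal R\ge0.122\,\eta\bar n$ bits per use. In particular, for $\varepsilon=0$ and $\mu>144/155\approx0.93$,*

$$
\mathcal R\ge\frac{155\mu-144}{1100}\,\eta , \tag{15}
$$

*which equals $\eta/100$ for $\mu=1$.*

*Proof.* With $z=0$, Eq. (4) gives $w=w_0-\eta\bar n(1-w_0)\le w_0$. The node can therefore choose $z\ge0$ so that $w=155/288$. The hypothesis forces $\bar n<0.1$, so the users can compress to $N=5/2$, with $Y=2\eta\bar n/5$.

The final type is $(1.06,\,1.06,\,1.44)$. It has $\nu_1=\nu_2=0.1$ and $t_A=0.11/2.06$, so

$$
K=0.67068-2(0.33510)+0.21125>0.2117\ \text{nats}>0.3054\ \text{bits}.
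$$

Theorem 1 gives the first claim. For $\varepsilon=0$, the choice $n=(155\mu-144)/(133\mu)$ makes $w_0=155/288$ and gives (15). ∎

For equal arms and $\mu=1$, the rate (15) exceeds the repeaterless capacity $-\log_2(1-\eta^2)$ beyond 22 dB per arm. The linear scaling also survives noise. For example, $\mu=1$, $\varepsilon=0.002$ and $n=0.06$ satisfy the hypothesis and give $\mathcal R\ge\eta/135$.

### 4.3 Optimality and limitations

Known bounds show that neither scaling can be improved.

First, let the node send any finite-energy state through the two pure-loss arms and take no further part, and let the users have arbitrary quantum receivers. We use three standard facts about the squashed entanglement $E_{\rm sq}$ [24]:

* it bounds the distillable key;
* it is monogamous;
* it is at most $\log_2\frac{1+\eta_A}{1-\eta_A}$ per mode across a pure-loss channel of transmittance $\eta_A$.

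The input $B_0$ of Bob's arm can be split into $\lfloor1/\eta_B\rfloor$ outputs, each equivalent to Bob's. Monogamy gives $\lfloor1/\eta_B\rfloor E_{\rm sq}(A{:}B)\le E_{\rm sq}(A{:}B_0)$. For $\eta_A,\eta_B\le1/2$ it follows that

$$
\mathcal R\le\frac{1}{\lfloor1/\eta_B\rfloor}\log_2\frac{1+\eta_A}{1-\eta_A}\le4.8\,\eta_A\eta_B .
$$

Second, for a node with any capabilities, the capacity of the weaker arm gives $\mathcal R\le-\log_2(1-\eta)$ [12]. Theorems 2 and 3 thus attain the optimal orders with Gaussian optics.

Theorem 3 does not conflict with the no-go theorems. Reference [15] treats stations that are fixed Gaussian channels. Reference [16] bounds the quantum capacity of Gaussian chains whose nodes communicate among themselves. Here the goal is a key, and the node acts on messages that the end users compute from private data. Lemma 1 shows that this classical processing reproduces a non-Gaussian instrument.

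The results have several limitations.

* The rates are asymptotic and assume ideal reconciliation. The constants are not optimized and are far below the upper bounds. We do not estimate practical block lengths or the cost of computing and announcing the isometries.
* The noise in (2) is attenuated with the signal. Untrusted noise of fixed size at both receivers makes the link separable at high loss, and then no protocol gives a key.
* Network II needs efficient storage for a round trip plus one block, and a programmable interferometer. The twin-field schemes [14] need neither, but they rely on single-photon detection.

## 5. Conclusion

Announcing a random subspace that contains the measured data removes the distance limit of the entangled-comb CVQKD network. With the original source and routing, every pair of users obtains a key at a rate of order $\eta_A\eta_B$. With storage at the untrusted node, one comb pair per user suffices, and the rate is of order $\min(\eta_A,\eta_B)$. Both rates hold against general attacks and have the optimal dependence on loss. The second shows that Gaussian optics with classical feedback can exceed the repeaterless bound.

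## Data availability

No experiments or simulations were performed. All numerical values are evaluations of the stated formulas.
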